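\documentclass[11pt,letterpaper]{article}
\usepackage[letterpaper,left=1in,right=1in,top=0.9in,bottom=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tO}[1]{\widetilde{O}(#1)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}
\sloppy

\title{Reducing Hopsets and Shortcuts to Shallow Graphs: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haeupler, Jiang, and Saranurak showed that a parallel algorithm for directed hopsets or shortcuts only needs to handle \emph{shallow} graphs, whose hopbound is already close to the target. We give a short, self-contained proof of a stronger form of their theorem. In the range where lengths matter, our reduction is one deterministic loop: add a star of long edges, call the algorithm for shallow graphs, and keep the returned edges that are shorter than the star edges. The remaining range is a question about reachability alone, where a simple random ordering of the vertices replaces the weighted low-diameter decomposition of the original proof.
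\end{abstract}

\section{Introduction}

The depth of a parallel graph search is governed by the number of edges on the paths it has to follow. For this reason, the known algorithms with near-linear work and sublinear depth for directed reachability \cite{Fin18,JLS19,ABPS26} and shortest paths \cite{CFR20,ABPS26} first add edges to the graph. A \emph{shortcut} with hopbound $h$ preserves reachability and joins every reachable pair by a path of at most $h$ edges. A \emph{hopset} does the same while approximately preserving distances.

Haeupler, Jiang, and Saranurak \cite{HJS25} proved that it is enough to construct these objects in graphs that already have hopbound $\lambda h$, for a modest factor $\lambda$. Their proof is the only one we know of. It has four nested loops, which run over epochs, rounded length functions, independent trials, and levels of merging. Each trial computes a weighted directed low-diameter decomposition (LDD), using a modification of the algorithm of \cite{ABC24}. The later reduction of distance problems to DAGs \cite{HJS26} also relies on LDDs.

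We prove the theorem from scratch, using nothing beyond Chernoff bounds and parallel sorting.

\begin{theorem}[Informal version of Theorem~\ref{thm:main} and Corollary~\ref{cor:shortcut}]
Let $\lambda\ge 9$. An algorithm that lowers the hopbound of a digraph from $\lambda h$ to $h$ using $b$ new edges yields an algorithm that achieves hopbound $h$ in every digraph using $\tO{b}$ new edges. The reduction takes $\tO{1}$ calls, near-linear work, and $\tO{\lambda h}$ depth. If one call stretches distances by $1+\eps$, the total stretch is $(1+\eps)^{O(\log_\lambda n)}$.
\end{theorem}

In \cite{HJS25}, the stretch is $(1+\eps)^{O(\log_\lambda^2 n)}$, and $\lambda$ must be $\Omega((1+\eps^{-2})\log^3 n)$. Our version also covers constant $\lambda$ and exact hopsets ($\eps=0$).

\paragraph{Technical Overview.}
Call the algorithm for shallow graphs the \emph{oracle}. The proof is short because lengths and decompositions never have to be handled together.

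Suppose first that $1+\eps$ is at most about $\sqrt{\lambda}$, and that distances below some threshold are already served by $h$-hop paths. Distances up to about $\lambda$ times the threshold are then served by $\lambda h$-hop paths, so only far-apart pairs keep the graph from being shallow. We connect these pairs by a star of long, fictitious edges and call the oracle. Any returned edge that depends on the star is at least as long as a star edge, so we can discard it by looking at its length. The remaining edges raise the threshold by a factor of about $\lambda/(1+\eps)$. This is the entire argument for this case (Section~\ref{sec:cap}).

If $1+\eps$ is larger, the permitted stretch is polynomial in $n$, and any shortcut will do. We order the vertices into classes so that few edges point backward, put a star on each class, and merge consecutive classes with the oracle (Section~\ref{sec:shortcut}). A star is a legal shortcut whenever its vertices reach one another, so the classes need no diameter bound. To find such an order, each vertex repeatedly records the smallest random priority in its in-ball and in its out-ball, and we sort by these records.

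\paragraph{Sources of the ideas.}
The epochs and the merging of consecutive classes in Section~\ref{sec:shortcut} are those of \cite{HJS25}, with the lengths and the independent trials removed. Building a hopset one distance scale at a time goes back to Cohen \cite{Coh00}, and bounding distances by adding long edges is folklore. We have not seen the two used to meet the precondition of the oracle. The ordering combines the random priorities and random radius of \cite{CKR05}, which Li \cite{Li25} applied to directed LDDs, with Cohen's least-element lists \cite{Coh97}. Its progress argument adapts the pair counting used for random pivots in \cite{CFHP03,Sch08,Fin18}, and its shrinking radii follow \cite{Fin18}. The sampling in Appendix~\ref{sec:stars} is that of Ullman and Yannakakis \cite{UY91}.

\section{Preliminaries}

\paragraph{Graphs and notation.}
The input is a digraph $G$ with $n$ vertices, $m$ edges, and positive integer lengths at most $N=\mathrm{poly}(n)$. We write $V$ for its set of non-isolated vertices, so $|V|\le 2m$. Isolated vertices serve only to pad oracle inputs to $n$ vertices. A \emph{star} on a vertex set joins one of its vertices to all the others, in both directions. The notation $\tO{\cdot}$ suppresses $\mathrm{polylog}(n)$ factors. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$, for any desired constant $c$.

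\paragraph{Distances and hopbounds.}
Let $\dist^{(h)}_G(u,v)$ be the least length of a $u$--$v$ path with at most $h$ edges (\emph{hops}). The graph $G$ has \emph{$\alpha$-approximate hopbound $h$} if $\dist^{(h)}_G\le\alpha\cdot\dist_G$ on all pairs. Its \emph{reachability diameter} is the least $h$ such that every reachable pair has a path of at most $h$ hops.

\paragraph{Hopsets and shortcuts.}
A new edge $(u,v)$ is \emph{safe} for $G$ if its length is at least $\dist_G(u,v)$. Adding safe edges changes no distance. An \emph{$(\alpha,h)$-hopset} is a set $H$ of safe edges such that $G\cup H$ has $\alpha$-approximate hopbound $h$. A \emph{shortcut with hopbound $h$} is a set $H$ of reachable pairs such that $G\cup H$ has reachability diameter at most $h$.

\section{Reduction to Shallow Graphs}

Fix integers $n,\lambda,h\ge 9$ and reals $a,b,\eps\ge 0$, and let $k=\lceil\log_\lambda n\rceil$.

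\begin{theorem}\label{thm:main}
Let $\cA_0$ be an algorithm that takes $\alpha_0$ and a digraph with $n$ vertices, $m_0$ edges, and $\alpha_0$-approximate hopbound $\lambda h$, and outputs an $(\alpha_0(1+\eps),h)$-hopset with at most $am_0+b$ edges.

Then a randomized algorithm computes w.h.p., for every $n$-vertex $m$-edge digraph, a $((1+\eps)^{O(k)},h)$-hopset of size at most
\[S(m)=(1+a)^{O(k^2)}\cdot\tO{am+b}.\]
It makes $O(k^2)$ calls to $\cA_0$, each on at most $m+S(m)$ edges. Outside these calls it takes $\tO{m+S(m)}$ work and $\tO{\lambda h}$ depth.
\end{theorem}

This contains \cite[Theorem 3.1]{HJS25}. Indeed, $S(m)\le n^{o(1)}(1+a)^{O(k^2)}(m+b)$ always holds, and $S(m)=\tO{am+b}$ when $a=O(1/k^2)$. The extra work is stated there as $\tO{m}$. This is the same accounting, because $\tO{S(m)}$ is covered by the cost of $\tO{1}$ calls on $m+S(m)$ edges. The proof also gives the version for shortcuts, \cite[Corollary 3.2]{HJS25}.

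\begin{corollary}\label{cor:shortcut}
Let $\cA_0$ be an algorithm that takes a digraph with $n$ vertices, $m_0$ edges, and reachability diameter at most $\lambda h$, and outputs a shortcut with hopbound $h$ and at most $am_0+b$ edges. Then a shortcut with hopbound $h$ can be computed w.h.p.\ for every $n$-vertex digraph, with the size and cost stated in Theorem~\ref{thm:main}.
\end{corollary}

We assume $\lambda h<n$, since otherwise one call on $G$ itself suffices. Let $s=\lfloor\lambda/4\rfloor$. As $\lambda,h\ge 9$,
\begin{equation}\label{eq:s}
s\ge 2,\qquad \log_s n=O(k),\qquad 2s(h+1)\le(\lambda-2)h.
\end{equation}
Both algorithms below grow an initially empty edge set $H$. By induction on $t$,
\begin{equation}\label{eq:size}
\text{if each of $t$ steps adds at most $a|H|+\beta$ edges, then finally }|H|\le t(1+a)^t\beta.
\end{equation}

\subsection{Reducing Hopsets to Shallow Graphs}\label{sec:cap}

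\begin{lemma}\label{lem:cap}
Let $\cA_0$ be as in Theorem~\ref{thm:main}, and suppose $1+\eps\le\sqrt{s}$. A deterministic reduction with $O(k)$ calls to $\cA_0$ computes a $((1+\eps)^{O(k)},h)$-hopset for $G$ of size $O(k)(1+a)^{O(k)}(am+b)$.
\end{lemma}

\paragraph{Algorithm.}
Let $T=\lceil 2\log_s(nN)\rceil=O(k)$. For $i=1,\dots,T$:
\begin{enumerate}
\item Let $Z_i$ be a star on $V$ whose edges have length $s^i$.
\item Call $\cA_0$ on $G\cup H\cup Z_i$ with $\alpha_0=(1+\eps)^{i-1}$.
\item Add to $H$ the returned edges of length less than $s^i$.
\end{enumerate}
We show by induction that after iteration $i$, the set $H$ is safe for $G$ and
\begin{equation}\label{eq:inv}
\dist^{(h)}_{G\cup H}(u,v)\le(1+\eps)^i\,\dist_G(u,v)
\qquad\text{whenever}\qquad
\dist_G(u,v)<L_i:=\frac{s^i}{(1+\eps)^i}.
\end{equation}
For $i=0$ this concerns only $u=v$. For $i=T$ it concerns every reachable pair, since $L_T\ge s^{T/2}\ge nN$. Hence the final $H$ is the desired hopset.

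\paragraph{Correctness (validity of oracle calls).}
Consider iteration $i$, and let $L=L_{i-1}$. Write $d$ for distances in $G\cup Z_i$. Since $H$ is safe, these are also the distances in the oracle's input. For $u,v\in V$, we exhibit a path in that input with length at most $\alpha_0\, d(u,v)$ and at most $2s(h+1)\le\lambda h$ hops.

If $d(u,v)\ge 2sL$, go through the star. This takes at most two hops and length at most $2s^i=\alpha_0\cdot 2sL$.

If $d(u,v)<2sL$, take a shortest $u$--$v$ path in $G\cup Z_i$ and group its vertices $x$ by the value of $\lfloor d(u,x)/L\rfloor$. This gives at most $2s$ subpaths, joined by single edges. Each subpath has length less than $L\le s^i$, so it has no star edge and lies in $G$. By \eqref{eq:inv} for $i-1$, it can be replaced by a path of at most $h$ hops in $G\cup H$ that is at most $\alpha_0$ times as long.

\paragraph{Correctness (hopset quality).}
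If a returned edge $(u,v)$ of length $\ell$ is kept, then $d(u,v)\le\ell<s^i$. A shortest $u$--$v$ path in $G\cup Z_i$ therefore avoids the star. Thus $\dist_G(u,v)\le\ell$, and the edge is safe for $G$.

Now let $\dist_G(u,v)<L_i$. The oracle's input and output together contain a $u$--$v$ path with at most $h$ hops and length at most
\[(1+\eps)^i\,d(u,v)\le(1+\eps)^i\,\dist_G(u,v)<s^i.\]
This path is too short to contain a star edge or a discarded edge, which proves \eqref{eq:inv}.

\paragraph{Size and complexity.}
Each call is on at most $m+|H|+|Z_i|$ edges, and $|Z_i|\le 4m$. The size bound is \eqref{eq:size} with $\beta=5am+b$. Outside the calls, the work is $\tO{m+|H|}$ and the depth is $\tO{1}$. All lengths stay polynomial in $n$. \qed

\subsection{Reducing Shortcuts to Shallow Graphs}\label{sec:shortcut}

All edges have unit length in this subsection. Let $\sigma$ bound the number of star edges that the algorithm below creates in one epoch. For now, $\sigma=2|V|$.

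\begin{lemma}\label{lem:shortcut}
Let $\cA_0$ be as in Corollary~\ref{cor:shortcut}. A randomized reduction with $O(k^2)$ calls to $\cA_0$ computes w.h.p.\ a shortcut for $G$ with hopbound $h$ and size $O(k^2)(1+a)^{O(k^2)}(am+b+\sigma)$.
\end{lemma}

Given an ordered partition of $V$ into \emph{classes}, an edge is \emph{backward} if it leads from a class to an earlier one.

\begin{lemma}[Proved in Appendix~\ref{sec:order}]\label{lem:order}
Given a digraph $K$ on $V$ and $\delta\in(0,1)$, one can compute a random ordered partition of $V$ such that
\begin{enumerate}
\item each edge of $K$ is backward with probability at most $\delta$, and
\item w.h.p., any two vertices in the same class reach each other in $K$.
\end{enumerate}
The depth is $\tO{1/\delta}$, and the work is $\tO{|V|+|E(K)|}$ w.h.p.
\end{lemma}

\paragraph{Algorithm.}
Run $ck$ epochs, for a large constant $c$. An epoch does the following.
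\begin{enumerate}
\item Apply Lemma~\ref{lem:order} to $G\cup H$ with $\delta=1/(3\lambda h)$. Add a star on each class to $H$. Let $J$ be $G\cup H$ without its backward edges.
\item For $t=0,1,\dots,\lceil\log_s n\rceil$: cut the list of classes after every $s^t$-th class to form the \emph{$t$-blocks}. Call $\cA_0$ on the edges of $J$ that have both ends in the same $t$-block, and add its output to both $J$ and $H$.
\end{enumerate}
A \emph{failure} is a violation of a high-probability guarantee, including that of $\cA_0$ if it is randomized. W.h.p.\ there is none, and then every edge of $H$ is a reachable pair of $G$.

\paragraph{Correctness (validity of oracle calls).}
A valid call at level $t$ returns reachable pairs of its input. So $J$ still has no backward edge afterwards, and each $t$-block induces a subgraph of $J$ with reachability diameter at most $h$.

The call at level $0$ is valid because of the stars. At level $t\ge 1$, a path inside a $t$-block passes through at most $s$ of the $(t-1)$-blocks, and never returns to one it has left. Its part in each can be replaced by at most $h$ hops, for a total of at most $s(h+1)\le\lambda h$ hops. Hence all calls are valid. The last level has a single block, so $J$ ends the epoch with reachability diameter at most $h$.

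\paragraph{Correctness (shortcut quality).}
Fix a reachable pair $(u,v)$. Let $Y_i$ be its distance in $G\cup H$ after $i$ epochs, except that $Y_i=0$ if this distance is at most $h$ or a failure has occurred. Once $Y_i$ is zero, it stays zero.

Condition on the first $i$ epochs, suppose $Y_i>0$, and fix a $u$--$v$ path with $Y_i$ hops. Let $X$ count its edges that are backward in epoch $i+1$, so that $\E[X]\le\delta Y_i$. Deleting these edges leaves $X+1$ paths in $J$. The new distance is therefore at most $(X+1)h+X$, which equals $h$ if $X=0$ and is at most $3hX$ otherwise. In both cases $Y_{i+1}\le 3hX$. It follows that
\[\E[Y_{i+1}]\le 3h\delta\,\E[Y_i]=\E[Y_i]/\lambda,
\qquad\text{so}\qquad
\Pr[Y_{ck}>0]\le\E[Y_{ck}]\le n^{1-c}.\]
A union bound over the pairs shows that $H$ has hopbound $h$ w.h.p.

\paragraph{Size and complexity.}
There are $O(k^2)$ calls, each on a subgraph of $G\cup H$. The size bound is \eqref{eq:size} with $\beta=am+b+\sigma$. The remaining cost is dominated by $O(k)$ uses of Lemma~\ref{lem:order}, which take $\tO{m+|H|}$ work and $\tO{\lambda h}$ depth. \qed

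\subsection{Combining the Two Reductions}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:shortcut}]
For the corollary, use Lemma~\ref{lem:shortcut}. For the theorem, use Lemma~\ref{lem:cap} if $1+\eps\le\sqrt{s}$.

Suppose instead that $1+\eps>\sqrt{s}$. When run with unit lengths and $\alpha_0=1$, the hopset oracle is a shortcut oracle, so Lemma~\ref{lem:shortcut} gives a shortcut with hopbound $h$. Assign length $nN$ to its edges, which makes them safe. Distinct vertices are at distance at least $1$, so the stretch is at most
\[hnN\le n^2N\le(1+\eps)^{2\log_s(n^2N)}=(1+\eps)^{O(k)}.\]

In all cases, the stated bounds follow as long as each iteration or epoch uses $\tO{am+b}$ star edges. This already holds if $|V|=\tO{am+b}$, as for oracles of linear size. For sparser oracles, it suffices to put the stars on a random sample of the vertices, as we check in Appendix~\ref{sec:stars}.
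\end{proof}

\appendix

\section{Parallel Ordering with Few Backward Edges}\label{sec:order}

We prove Lemma~\ref{lem:order}. Distances in this section count hops.

\paragraph{Algorithm.}
Let $T=\lceil c\ln n\rceil$ for a large constant $c$, let $\Delta=\lceil 2T(1+\ln n)/\delta\rceil$, and let $K_1=K$. In round $j=1,\dots,T$, draw a uniform bijection $\pi:V\to\{1,\dots,|V|\}$ and, independently, a uniform radius $r\in\{(T-j)\Delta+1,\dots,(T-j+1)\Delta\}$. The radii thus decrease from round to round. For $t\ge 0$ define
\[p_t(v)=\min\{\pi(x):\dist_{K_j}(x,v)\le t\},\qquad
q_t(v)=\min\{\pi(x):\dist_{K_j}(v,x)\le t\}.\]
Give $v$ the \emph{label} $(-p_r(v),q_r(v))$. Let $K_{j+1}$ consist of the edges of $K_j$ whose ends have equal labels.

After round $T$, sort the vertices lexicographically by their sequences of labels. Vertices with identical sequences form a class.

\paragraph{Complexity.}
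Fix a round and a vertex $v$. List the vertices that reach $v$ in $K_j$ by increasing distance to $v$, breaking ties independently of $\pi$. Each strict decrease in $p_0(v),p_1(v),\dots$ comes from a different prefix minimum of $\pi$ along this list. Position $i$ holds a prefix minimum with probability $1/i$, independently of the other positions. Hence
\begin{equation}\label{eq:drops}
p_t(v)\text{ decreases at most $1+\ln n$ times in expectation, and $O(\log n)$ times w.h.p.}
\end{equation}
The same holds for $q_t(v)$.

To get $p_{t+1}$ from $p_t$, every vertex whose value has just changed (every vertex, if $t=0$) sends it along its out-edges, and the recipients take minima. We stop early if nothing changes. By \eqref{eq:drops}, each edge carries $O(\log n)$ values per round w.h.p. A round has at most $T\Delta=\tO{1/\delta}$ such steps, each of polylogarithmic depth. We compute $q$ symmetrically. Together with the final sort, this gives the stated work and depth.

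\paragraph{Correctness (backward edges).}
Suppose $(x,y)$ is backward, and let $j$ be the first round that labels $x$ and $y$ differently. Then $(x,y)$ is an edge of $K_j$, and $p_r(x)<p_r(y)$ or $q_r(y)<q_r(x)$. The edge also gives $p_{r+1}(y)\le p_r(x)$ and $q_{r+1}(x)\le q_r(y)$. Therefore
\[p_{r+1}(y)<p_r(y)\qquad\text{or}\qquad q_{r+1}(x)<q_r(x).\]
In any given round, $r$ is uniform over $\Delta$ values and independent of $K_j$ and $\pi$. By \eqref{eq:drops}, each of these two events has probability at most $(1+\ln n)/\Delta$. The sum over both events and all $T$ rounds is at most $\delta$.

\paragraph{Correctness (mutual reachability).}
Fix $v$, and say that a round \emph{settles} $v$ if $p_r(v)=q_r(v)$. If this common value is $\pi(x)$, then every vertex in the final class of $v$ both reaches $x$ and is reached from $x$. So it suffices to show that w.h.p.\ some round settles $v$.

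In round $j$, condition on $K_j$ and $r$, and write $x\to y$ if $\dist_{K_j}(x,y)\le r$. Let
\[\In=\{x:x\to v\},\qquad \Out=\{x:v\to x\},\qquad \Gamma_j=\In\cup\Out.\]
Call $w\in\Gamma_j$ a \emph{survivor} if the round does not settle $v$ and gives $w$ the same label as $v$. We claim that the expected number of survivors is at most $\frac78|\Gamma_j|$.

By symmetry, assume $|\In|\ge|\Gamma_j|/2$. The vertex $x$ that minimizes $\pi$ on $\Gamma_j$ is uniform in $\Gamma_j$. Suppose $x\in\In$ and $w$ survives. Then $p_r(v)=\pi(x)<q_r(v)$, and the same holds for $w$. This means that $x\to w$ and $w\not\to x$. That condition cannot hold for both $(x,w)$ and $(w,x)$, so it fails for at least half of the pairs in $\In\times\In$. The expected number of non-survivors in $\Gamma_j$ is thus at least $|\In|^2/(2|\Gamma_j|)\ge|\Gamma_j|/8$, as claimed.

Let $W_j$ be the number of survivors in round $j$, or $0$ if an earlier round settled $v$. If round $j$ does not settle $v$, then every $w\in\Gamma_{j+1}$ is a survivor of round $j$. Indeed, $w\in\Gamma_j$ because the graph and the radius only shrink, and $w$ has the label of $v$ because a path of $K_{j+1}$ joins them. Hence $\E[W_{j+1}]\le\frac78\E[W_j]$, and so $\E[W_T]\le(7/8)^Tn$. If $v$ is never settled, then $v$ itself survives round $T$ and $W_T\ge 1$. Markov's inequality and a union bound over $v$ finish the proof. \qed

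\section{Sparser Stars}\label{sec:stars}

We show that $\tO{am+b}$ star edges suffice in each iteration or epoch, for all $a$ and $b$. Assume $|V|\ge h+2$, since otherwise the empty set is a correct output. Let $R$ contain each vertex of $V$ independently with probability $\min\{1,c\ln n/h\}$, for a large constant $c$. In place of a star on a set $U$, we use a star on $U\cap R$.

\begin{lemma}\label{lem:hit}
Fix a digraph $K$ on $V$ with positive lengths. W.h.p., the following holds for every set $Z$ of positive-length edges with both ends in $R$. Each reachable pair of $K\cup Z$ has a shortest path that either has at most $2h$ hops, or meets $R$ among both its first $h$ and its last $h$ vertices.
\end{lemma}

\begin{proof}
Fix one shortest path for each reachable pair of $K$. W.h.p., $R$ meets the first $h$ and the last $h$ vertices of every fixed path that has at least $h$ vertices. Take a shortest path in $K\cup Z$, and replace each maximal subpath in $K$ by the fixed path with the same ends. Suppose the result has more than $2h$ hops. Its first $h$ vertices then either include an end of an edge of $Z$, or are the first $h$ vertices of a fixed path. The same goes for its last $h$ vertices.
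\end{proof}

\paragraph{Correctness (validity of oracle calls).}
The vertex set of a star mattered in only two places.

In Section~\ref{sec:cap}, the argument for validity still gives a path with stretch $\alpha_0$ and at most $2s(h+1)$ hops whenever $u,v\in R$. For any other reachable pair, take the path of Lemma~\ref{lem:hit} with $K=G$ and $Z=Z_i$. If it has more than $2h$ hops, replace its part between the two vertices of $R$ in this way. The stretch is at most $\alpha_0$, and by \eqref{eq:s} there are at most $2h+2s(h+1)\le\lambda h$ hops.

In Section~\ref{sec:shortcut}, the stars were needed only at level $0$. Draw a fresh $R$ once the classes are known. Let $K$ consist of the edges inside classes, and let $Z$ be the union of the stars. Two vertices of $R$ on a path of $K\cup Z$ share a class, so they are at most two hops apart. By Lemma~\ref{lem:hit}, the reachability diameter of $K\cup Z$ is at most $2h+2\le\lambda h$.

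\paragraph{Size.}
Each iteration or epoch now uses at most $2|R|$ star edges, and $|R|=O(|V|\log n/h)$ w.h.p. To compare this with $am+b$, consider $\lfloor|V|/(h+2)\rfloor\ge 1$ disjoint directed paths of $h+1$ unit-length edges each, padded to $n$ vertices. This is a valid input for $\cA_0$ with at most $|V|\le 2m$ edges, and a correct output has at least one edge for each path. Hence $\lfloor|V|/(h+2)\rfloor\le 2am+b$. We conclude that $2|R|=O((am+b)\log n)$ w.h.p., as required. \qed

\end{document}
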